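# A short proof of Lew's eigenvalue bound for independence complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lew bounded every eigenvalue of the vertex-weighted $k$-Laplacian of an independence complex in terms of sums of $k+1$ Laplacian eigenvalues of the graph. We give a short, self-contained proof of the full theorem. On a set containing an edge, the coboundary of a cochain has only two terms. A union bound over the edges therefore produces the Dirichlet form of the graph, and Parseval's identity gives the eigenvalue sums. No compound matrix is introduced and no matrix entry is computed.

## 1. The theorem and its earlier proofs

Let $G=(V,E)$ be a graph on $n$ vertices, let $w:V\to\mathbb R_{\ge0}$, and put $W=\sum_v w(v)$. The vertex-weighted Laplacian $L=L^w(G)$ is given by
$$(Lg)(u)=\sum_{v:\,uv\in E}w(v)\bigl(g(u)-g(v)\bigr).$$
Let $\lambda_1\ge\dots\ge\lambda_n=0$ be its eigenvalues. Fix $k\ge0$. Throughout, $J$ ranges over the $(k+1)$-subsets of $[n]$, and $\lambda_J=\sum_{j\in J}\lambda_j$. List these sums, with multiplicity, as $s_1\ge s_2\ge\cdots$.

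The independence complex $I(G)$ consists of the independent sets of $G$. Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of its weighted $k$-Laplacian $\Delta=L_k^w(I(G))$, defined in Section 2. Here $N$ is the number of independent sets of size $k+1$.

**Theorem** (Lew [10, Theorem 1.3]). *For every $1\le i\le N$,*
$$\mu_i\ \ge\ W-s_i .$$

**Earlier work.** Aharoni, Berger and Meshulam [1] proved $\mu_1\ge n-(k+1)\lambda_1$ for $w\equiv1$, adapting Garland's method [6]. Lew's proof of the theorem passes to the complement graph and combines five ingredients:

1. the signed entry formula for the Hodge Laplacian [3, 8];
2. the signed entry formula for an additive compound matrix [5], which is compared with the first;
3. a lemma on sums of weighted degrees, which bounds the difference;
4. the theorem describing the spectrum of an additive compound [5];
5. Cauchy's interlacing theorem and Weyl's inequality.

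Zhan, Huang and Zhou [11] extended the unweighted theorem to arbitrary complexes, using the same five ingredients and Geršgorin's theorem. Han and Lu [7] carried their method over to vertex weights. Bartmann and Keller [2] reproved and generalized the bound of [1] by comparing a complex with the full simplex and localizing one dimension at a time. Their argument treats only the extreme eigenvalues, without weights, and does not give the theorem.

**What is new.** The contribution is the proof, which quotes none of the five ingredients. The matrix comparison (1–3) is replaced by Steps 1 and 2 below. Parseval's identity does the work of 4, and one dimension count does the work of 5. There is no induction and no passage to the complement. The only background needed is the finite-dimensional spectral theorem and, for zero weights, continuity of eigenvalues.

The identity in Step 1 is known, and we reprove it. Its unweighted form is [2, Lemma 2.1], and comparison with the full simplex is already used in [3]. The key step is Step 2. Freezing all but one variable of a cochain is Garland's idea, but here every slice is tested against the same graph $G$, rather than against its own link. One eigenbasis then serves all slices at once. A subadditivity related to our union bound, for the smallest eigenvalue of an intersection of complexes, is used in [9].

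## 2. Definitions

Assume for now that $w>0$. For a tuple or set $x$ of vertices, let $w(x)$ be the product of the weights of its entries. For a tuple $x=(x_0,x_1,\dots)$, let $x^{(r)}$ be $x$ with $x_r$ deleted.

Let $A^m$ be the space of alternating functions $V^{m+1}\to\mathbb R$, with $A^{-1}=\mathbb R$. These are the cochains of the full simplex on $V$. The inner product and the coboundary $\delta:A^m\to A^{m+1}$ are
$$\langle f,g\rangle=\frac1{(m+1)!}\sum_{x\in V^{m+1}}w(x)f(x)g(x),\qquad \delta f(x)=\sum_r(-1)^rf(x^{(r)}).$$
Equivalently, $\langle f,g\rangle=\sum_\sigma w(\sigma)f(\sigma)g(\sigma)$, summed over the $(m+1)$-sets $\sigma$, each ordered arbitrarily.

Since $(-1)^rg(x)=g(x_r,x^{(r)})$, all terms of $\delta f$ contribute equally to $\langle\delta f,g\rangle$. So the adjoint of $\delta$ is
$$\partial g(x)=\sum_{v\in V}w(v)\,g(v,x).$$

Call a tuple or set *dependent* if it contains both ends of an edge of $G$. The cochains of $I(G)$ form the subspace $C^m\subseteq A^m$ of functions that vanish on dependent tuples. Their coboundary is $d=P\delta$, where the orthogonal projection $P$ sets the values on dependent tuples to zero. A dependent tuple stays dependent when a vertex is added, so $\partial C^{m+1}\subseteq C^m$, and hence $d^*=\partial$. The $k$-Laplacian is
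$$\Delta=d^*d+dd^*=\partial P\delta+P\delta\partial\qquad\text{on }C^k .$$

The last expression is linear in $w$, and it defines $\Delta$ for all $w\ge0$. This agrees with [10], where the coboundary differs only by a sign in each degree and the same linear extension is used.

## 3. Proof of the theorem

Both $L$ and $\Delta$ depend linearly on $w$, so by continuity of eigenvalues we may assume $w>0$. Let $f\in C^k$.

**Step 1: compare with the full simplex.** Multiply the identity
$$\delta f(v,x)=f(x)-\sum_r(-1)^rf(v,x^{(r)})$$
by $w(v)$ and sum over $v$. This gives $\partial\delta f=Wf-\delta\partial f$, so $W\|f\|^2=\|\delta f\|^2+\|\partial f\|^2$. Subtracting $\langle\Delta f,f\rangle=\|P\delta f\|^2+\|\partial f\|^2$ leaves
$$W\|f\|^2-\langle\Delta f,f\rangle=\sum_{\substack{\rho\text{ dependent}\\|\rho|=k+2}}w(\rho)\,\delta f(\rho)^2. \tag{1}$$

**Step 2: take a union bound over the edges.** If $uv\in E$ and $y\in V^k$, then
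$$\delta f(u,v,y)=f(v,y)-f(u,y),$$
because every other term evaluates $f$ on a tuple containing both $u$ and $v$. Each set $\rho$ in (1) consists of an edge $uv$ and $k$ further vertices, which have $k!$ orderings $y$. Hence
$$W\|f\|^2-\langle\Delta f,f\rangle\ \le\ \frac1{k!}\sum_{y\in V^k}w(y)\sum_{uv\in E}w(u)w(v)\bigl(f(u,y)-f(v,y)\bigr)^2. \tag{2}$$
By the definition of $L$, the inner sum is $\langle Lf(\cdot,y),f(\cdot,y)\rangle$.

**Step 3: apply Parseval's identity.** The operator $L$ is self-adjoint on $A^0$. Choose an orthonormal basis with $L\varphi_j=\lambda_j\varphi_j$. The products $\varphi_{j_0}(x_0)\cdots\varphi_{j_k}(x_k)$ form an orthonormal basis of the functions on $V^{k+1}$ with respect to the measure $w(x)$. Expand
$$f(x)=\sum_{j_0,\dots,j_k}c(j_0,\dots,j_k)\,\varphi_{j_0}(x_0)\cdots\varphi_{j_k}(x_k).$$
Since $f$ is alternating, so is $c$. Thus $c$ vanishes when an index is repeated, and it equals $\pm c_J$ on each ordering of $J$, where $c_J$ is its value on the increasing ordering. Parseval's identity gives $\|f\|^2=\sum_Jc_J^2$.

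Applying $L$ in the first variable multiplies $c(j_0,\dots,j_k)$ by $\lambda_{j_0}$. Each element of $J$ comes first in $k!$ orderings of $J$. So (2) reads
$$W\|f\|^2-\langle\Delta f,f\rangle\ \le\ \frac1{k!}\sum_{j_0,\dots,j_k}\lambda_{j_0}\,c(j_0,\dots,j_k)^2=\sum_J\lambda_J\,c_J^2. \tag{3}$$

**Step 4: choose $f$.** Order the sets $J$ so that $\lambda_{J_r}=s_r$. Orthonormal eigenvectors of $\Delta$ for $\mu_1,\dots,\mu_i$ span an $i$-dimensional space. This space contains a unit vector $f$ satisfying the $i-1$ linear conditions $c_{J_1}=\dots=c_{J_{i-1}}=0$. For this $f$, inequality (3) gives
$$W-\mu_i\ \le\ W-\langle\Delta f,f\rangle\ \le\ \sum_{r\ge i}s_r\,c_{J_r}^2\ \le\ s_i. \qquad\blacksquare$$

## 4. Two by-products

This section is not needed for the theorem. It shows that the same argument gives Lew's homological consequence and the later extension to all complexes.

### Betti numbers

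We use Eckmann's theorem [4]: for $w>0$, $\ker\Delta\cong\tilde H_k(I(G);\mathbb R)$. The following slightly sharpens [10, Theorem 1.4], which has $[n]$ in place of $[n-1]$.

**Corollary.** *For every $w\ge0$,*
$$\dim\tilde H_k(I(G);\mathbb R)\le\#\bigl\{J\subseteq[n-1]:\ |J|=k+1,\ \lambda_J\ge W\bigr\}.$$

*Proof.* Adding a small $\varepsilon>0$ to all weights preserves every strict inequality $\lambda_J<W$, so it does not increase the right side. We may therefore assume $w>0$. Take $\varphi_n$ to be constant.

Let $f\in\ker\Delta$. Then $\partial f=0$, which says that every slice $f(\cdot,y)$ is orthogonal to $\varphi_n$. So $c_J=0$ whenever $n\in J$. By (3),
$$\sum_J(W-\lambda_J)\,c_J^2\le0.$$
If $c_J$ also vanishes for all the sets counted in the statement, then $W-\lambda_J>0$ in every remaining term, and so $f=0$. The coefficients indexed by the counted sets therefore define an injective linear map on $\ker\Delta$. ∎

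### Arbitrary complexes

Let $X$ be a simplicial complex with vertex set $V$. Let $G$ be the graph whose edges are the pairs not in $X$, so that $X\subseteq I(G)$. Define the $k$-Laplacian of $X$ as in Section 2, with "not a face of $X$" in place of "dependent". Let $t(\rho)$ be the number of $k$-faces of $X$ contained in $\rho$, and put
$$D=\max_{\sigma\in X,\ |\sigma|=k+1}\ \ \sum_{v:\ \sigma\cup\{v\}\in I(G)\setminus X}w(v)\,t(\sigma\cup\{v\}).$$

**Proposition.** *The $i$-th smallest eigenvalue of the $k$-Laplacian of $X$ is at least $W-s_i-D$.*

For $w\equiv1$ this is [11, Theorem 1.4], written in terms of the complement of the 1-skeleton. See [7] for the weighted setting.

*Proof.* Again assume $w>0$. Identity (1) holds with the sum taken over all non-faces of size $k+2$. By Steps 2 and 3, those containing an edge of $G$ contribute at most $\sum_J\lambda_Jc_J^2$. The others lie in $I(G)\setminus X$, and for them Cauchy–Schwarz gives
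$$\delta f(\rho)^2\le t(\rho)\sum_{\sigma\subset\rho,\ |\sigma|=k+1}f(\sigma)^2.$$
Multiplying by $w(\rho)$ and grouping the terms by $\sigma$ shows that they contribute at most $D\|f\|^2$. So (3) holds with $W-D$ in place of $W$, and Step 4 applies. ∎
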